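\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\begin{document}
\title{Biangular lines without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ganzhinov and Sz\"oll\H{o}si constructed $2(d-1)(d-2)$ biangular lines in $\R^d$. By an exhaustive computer search they showed that this is optimal for $d\in\{4,5,6\}$, and they classified the optimal systems. We give a computer-free proof of these results, based on rank arguments and reduction modulo $2$. The same proof shows that the largest biangular line system in $\R^7$ has $72$ lines and is unique.
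\end{abstract}
\maketitle

\section{Introduction}
We study how many lines through the origin of $\R^d$ can be arranged so that at most two angles occur among them. For a finite set $\X\subset\R^d$ of unit vectors, let $A(\X)$ be the set of inner products of distinct members of $\X$. We say that $\X$ spans biangular lines if $A(\X)\subseteq\{\pm\alpha,\pm\beta\}$ for some $0\leq\alpha<\beta<1$. Replacing some of the vectors by their negatives is called switching. Uniqueness always means uniqueness up to switching and isometry.

Ganzhinov and Sz\"oll\H{o}si \cite{GS} proved that the maximum number of biangular lines in $\R^d$ is at least $2(d-1)(d-2)$, with equality for $d\in\{4,5,6\}$, and that there are four maximum systems in $\R^4$ and one in each of $\R^5$ and $\R^6$. Their proof generates the possible patterns of a Gram matrix and tests them with Gr\"obner bases. It took several weeks on $500$ processor cores, and involves more than $3\cdot10^8$ matrices for $d=6$. We know of no other proof. The closest later work is by Tricot \cite{TRI}, who fixed $(\alpha,\beta)=(1/5,3/5)$ and classified the largest systems for $7\leq d\leq10$ by means of integral lattices and computer searches for cliques. Our goal is to prove the whole theorem of \cite{GS} just stated by hand. The argument also covers $d=7$ with arbitrary angles, where the answer was predicted in \cite{GS} and is listed as unknown in \cite{TRI}.

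Several of our tools are borrowed. Lemma~\ref{LEIG} is the argument of Larman, Rogers and Seidel \cite{LRS}, as developed by Neumaier \cite{NEU} and Nozaki \cite{NOZ}. The inequality behind Lemma~\ref{LFOUR} is adapted from Bukh and Cox \cite{BC} and from Der\c{e}gowska and Lewandowska \cite{DL}. Parity arguments for Seidel matrices go back to Neumann (see \cite{LS}), and the symplectic description of matrices of small $2$-rank is standard \cite{GR}. Lattices modulo $2$ were applied to equiangular lines by Martinet \cite{MAR}. We prove what we need of all this. Beyond textbook algebra we quote only the classification of root lattices, a theorem of Kronecker, and the positivity of Gegenbauer polynomials.

The paper is organized as follows. In Section~\ref{sec2} we recall the constructions. In Section~\ref{sec3} we derive spectral and $2$-adic constraints on Gram matrices, and in Section~\ref{sec4} we use them to find the angles of a large system. In Section~\ref{sec5} we identify the systems themselves and obtain the main result, Theorem~\ref{MAIN}, which is summarized in Table~\ref{TMAIN}. Section~\ref{sec6} lists two open problems.

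\begin{table}[htbp]
\centering
\caption{All maximum biangular line systems in $\R^d$ for $4\leq d\leq7$}\label{TMAIN}
\begin{tabular}{ccll}
\toprule
$d$ & $\#$ & $(\alpha,\beta)$ & Configuration\\
\midrule
4 & 12 & $(1/5,\,3/5)$ & lifted roots of $D_3$\\
  & 12 & $(0,\,1/2)$ & roots of $D_4$\\
  & 12 & $((2\sqrt5-3)/11,\,(4+\sqrt5)/11)$ & lifted icosahedron\\
  & 12 & $((4-\sqrt5)/11,\,(3+2\sqrt5)/11)$ & lifted icosahedron\\
5 & 24 & $(1/5,\,3/5)$ & lifted roots of $D_4$\\
6 & 40 & $(1/5,\,3/5)$ & lifted roots of $D_5$\\
7 & 72 & $(1/5,\,3/5)$ & lifted roots of $E_6$\\
\bottomrule
\end{tabular}
\end{table}

\section{Constructions of biangular lines}\label{sec2}
All configurations in this section appear in \cite{GS}. The norm of a vector $x$ is $\ip xx$, and a root is a vector of norm $2$ in an integral lattice. By Witt's theorem the roots of such a lattice form an orthogonal union of root systems of types $A$, $D$, $E$, see \cite[Chapter~4]{SPLAG}. Comparing the sizes of these systems gives the following.

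\begin{theorem}[See \cite{SPLAG}]\label{ROOTS}
A positive definite integral lattice of rank at most $3$, $4$, $5$, $6$ has at most $12$, $24$, $40$, $72$ roots, respectively. Equality holds exactly when the roots are those of $D_3$, $D_4$, $D_5$, $E_6$, respectively.
\end{theorem}

Let $0<h<1$. To lift vectors of $\R^{d-1}$ to height $h$, we rescale them to unit length and apply the map $y\mapsto[h,\sqrt{1-h^2}\,y]\in\R^d$. This turns an inner product $t$ between unit vectors into $h^2+(1-h^2)t$.

\begin{proposition}\label{PLOW}
For every $d\geq3$ there are $2(d-1)(d-2)$ biangular lines in $\R^d$. There are $72$ biangular lines in $\R^7$.
\end{proposition}
\begin{proof}
Distinct roots of an integral lattice have inner products in $\{-2,-1,0,1\}$, so their lifts to height $1/\sqrt5$ have inner products in $\{\pm1/5,\pm3/5\}$. Apply this to the $2(d-1)(d-2)$ roots $\pm e_i\pm e_j$ of $D_{d-1}$, and to the roots of $E_6$.
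\end{proof}

\begin{example}[Three more systems of $12$ lines in $\R^4$]\label{EX4}
The roots of $D_4$ span $12$ lines with $(\alpha,\beta)=(0,1/2)$. Next, let $\varphi:=(1+\sqrt5)/2$, and for $\eta\in\{\varphi,1-\varphi\}$ put
\begin{equation}\label{GOLD}
\gamma:=\frac{\eta}{3\eta-2}=\frac{4\pm\sqrt5}{11},\qquad \delta:=1-2\gamma=\frac{3\mp2\sqrt5}{11}.
\end{equation}
Lifting the vertices of the regular icosahedron to height $\sqrt{(1-\gamma)/2}$ turns their inner products $\{\pm1/\sqrt5,-1\}$ into $\{\gamma,\delta,-\gamma\}$. We call $(\alpha,\beta)$ a golden pair if $\{\alpha,\beta\}=\{|\gamma|,|\delta|\}$ for one of the two choices in \eqref{GOLD}.\qed
\end{example}

\section{Algebraic framework}\label{sec3}
\subsection{Overview and notation}
The main difficulty is that $\alpha$ and $\beta$ are unknown real numbers. We find them from two integrality conditions. The first is classical and says that
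\[z:=(1-\alpha^2)/(\beta^2-\alpha^2)>1\]
is a small algebraic integer. The second is a linear relation between $1$, $\alpha$, $\beta$ with small integer coefficients. It comes from reduction modulo $2$ if $\alpha$ and $\beta$ are rational, and from Galois conjugation otherwise.

Unless stated otherwise, in Sections~\ref{sec3} and~\ref{sec4} we assume that $d\in\{4,5,6,7\}$ and that $\X=\{x_1,\dots,x_n\}\subset\R^d$ is a set of unit vectors with $A(\X)\subseteq\{\pm\alpha,\pm\beta\}$, where $n$ is given in Table~\ref{TPAR}. We put $D:=d(d+1)/2$, $\mu:=n-D$, and $\nu:=\lfloor(d-1)/2\rfloor$.

\begin{table}[htbp]
\centering
\caption{The parameters used in the proof}\label{TPAR}
\begin{tabular}{ccccccc}
\toprule
$d$ & $n$ & $\mu$ & $D(n-1)/\mu$ & $4^\nu+d$ & $(4^\nu+2^\nu)/2$ & $n-2d$\\
\midrule
4 & 12 & 2  & $55$  & 8  & 3  & 4\\
5 & 24 & 9  & $<39$ & 21 & 10 & 14\\
6 & 40 & 19 & $<44$ & 22 & 10 & 28\\
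7 & 72 & 44 & $<46$ & 71 & 36 & 58\\
\bottomrule
\end{tabular}
\end{table}

A Seidel matrix is a symmetric matrix with zero diagonal and all other entries $\pm1$, and $J$ is the all-one matrix. Whenever $\{|\gamma|,|\delta|\}=\{\alpha,\beta\}$, we can write the Gram matrix of $\X$ as
\[G=I+\delta S+\gamma T,\]
where $S$ and $T$ are symmetric $\{0,\pm1\}$-matrices with disjoint supports whose sum is a Seidel matrix. We are free to swap $(\delta,S)$ with $(\gamma,T)$, and to negate either pair. Let $B$ be the entrywise square of $T$, and put
\[W:=J-2B,\qquad \zeta:=(1-\delta^2)/(\gamma^2-\delta^2).\]
Then $\zeta=z$ if $|\gamma|=\beta$, and $\zeta=1-z$ otherwise.

By the Cauchy--Schwarz inequality, every real symmetric matrix $M$ satisfies
\begin{equation}\label{TRACE}
(\tr M)^2\leq\rank M\cdot\tr M^2.
\end{equation}
In particular, for a Seidel matrix $\Sigma$ of order $N$ and $t\in\R$,
\begin{equation}\label{SEIDEL}
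\rank(tI+\Sigma)\leq\rho<N\quad\text{implies}\quad t^2\leq\rho(N-1)/(N-\rho).
\end{equation}
Let $\Gamma$ be the graph on $\X$ whose edges are the pairs with inner product $\pm\beta$, and let $k$ be its average degree. For $M=G$, \eqref{TRACE} is the Welch bound
\begin{equation}\label{WELCH}
1+(n-1)\alpha^2+k(\beta^2-\alpha^2)\geq n/d.
\end{equation}
Projecting onto $x^\perp$ shows that for unit vectors
\begin{equation}\label{SIGN}
\ip xy=\ip xw=\beta\quad\text{implies}\quad\ip yw\geq2\beta^2-1.
\end{equation}
Call an edge or a cycle of $\Gamma$ positive if the product of the inner products along it is positive. If $\beta>1/2$, then every triangle is positive by \eqref{SIGN}. If all cycles of a subgraph are positive, then switching along a spanning forest makes all of its edges positive.

\subsection{Spectral constraints}
\begin{lemma}[Cf.~\cite{LRS}, \cite{NEU}, \cite{NOZ}]\label{LEIG}
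Let $d$ and $n>D$ be arbitrary. Then $\zeta$ is a totally real algebraic integer. For each of its conjugates $\zeta'$ there is a $\mu$-dimensional space of vectors $c\in\R^n$ with $Jc=0$ and $Bc=-\zeta'c$, hence with $Wc=2\zeta'c$. Moreover, $(2\zeta'-1)^2\leq D(n-1)/\mu$.
\end{lemma}
\begin{proof}
The vectors $c$ with $\sum c_ix_ix_i^T=0$ form a space of dimension at least $\mu$. Taking the trace gives $Jc=0$. Evaluating the quadratic form at each $x_j$ gives $((1-\delta^2)I+(\gamma^2-\delta^2)B+\delta^2J)c=0$, so $Bc=-\zeta c$. Thus $-\zeta$ is an eigenvalue of a symmetric integer matrix. Replacing $\zeta$ by $\zeta'$ does not change the rank of the linear system $Jc=(B+\zeta I)c=0$. Finally, apply \eqref{SEIDEL} to $W-2\zeta'I$.
\end{proof}

\begin{lemma}\label{LFOUR}
All conjugates of $\zeta$ lie in $[-3,4]$. If $z=4$, then $d=4$ and $(\alpha,\beta)=(0,1/2)$.
\end{lemma}
\begin{proof}
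For $d\geq5$, Lemma~\ref{LEIG} gives $|2\zeta'-1|<7$ and we are done. Let $d=4$. Take orthonormal vectors $c,c'$ as in Lemma~\ref{LEIG}, and write $c_j+\mathrm{i}c'_j=r_je^{\mathrm{i}t_j}$ with $r_j\geq0$. Then $\sum r_j^2=2$ and $\sum r_j^2e^{2\mathrm{i}t_j}=0$. So the vectors $[r_j]$ and $[r_je^{2\mathrm{i}t_j}]$ are orthogonal and of norm $2$, and Bessel's inequality for the all-one vector gives $(\sum r_j)^2+|\sum r_je^{2\mathrm{i}t_j}|^2\leq24$. For $u=|\cos t|$ we have
\[\tfrac23+\tfrac7{18}\cos2t-\tfrac1{18}\cos4t-u=\tfrac19(2u-1)^2(1-u)(2+u)\geq0.\]
Consequently
\begin{align*}
4|\zeta'|&=\Big|\sum_{j,l}W_{jl}\,r_jr_l\cos(t_j-t_l)\Big|\\
&\leq\tfrac23\Big(\sum r_j\Big)^2+\tfrac7{18}\Big|\sum r_je^{2\mathrm{i}t_j}\Big|^2-\tfrac1{18}\Big|\sum r_je^{4\mathrm{i}t_j}\Big|^2\leq16.
\end{align*}
Hence $|\zeta'|\leq4$, and swapping $\gamma$ with $\delta$ gives $|1-\zeta'|\leq4$.

Now let $\gamma=\beta$ and $\zeta=z=4$, so that equality holds throughout. Then the $r_j$ are all equal, $|\cos(t_j-t_l)|\in\{1/2,1\}$, and $x_j,x_l$ are adjacent exactly when this cosine is negative. After a rotation the numbers $e^{\mathrm{i}t_j}$ are sixth roots of unity. For a cube root of unity $\epsilon$, let $a_\epsilon$ and $b_\epsilon$ count the occurrences of $\epsilon$ and $-\epsilon$ among them. Since $\sum e^{2\mathrm{i}t_j}=0$, we have $a_\epsilon+b_\epsilon=4$. Since $\sum e^{\mathrm{i}t_j}=0$, the difference $a_\epsilon-b_\epsilon$ does not depend on $\epsilon$, and after negating $c,c'$ we may assume that it is nonnegative. So every $a_\epsilon\geq2$, and $\Gamma$ contains an induced octahedron $K_{2,2,2}$.

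Suppose that $\alpha>0$. As $4\beta^2=1+3\alpha^2>1$, the faces of the octahedron are positive, so we may switch all of its edges to be positive. Let $y_j,y'_j$, $j\in\{1,2,3\}$, be its pairs of opposite vertices. The three differences $y_j-y_j'$ are nonzero and orthogonal to each other and to the three sums $y_l+y'_l$. So the sums lie on a line. They have pairwise inner products $4\beta$, hence they coincide, and $4\beta=2\pm2\alpha$. Thus $(1\pm\alpha)^2=1+3\alpha^2$, which is impossible for $0<\alpha<1$.
\end{proof}

\subsection{Reduction modulo two}
Let $\mathcal O\subset\R$ be a local ring whose maximal ideal $\mathfrak m$ contains $2$. A bar denotes reduction modulo $\mathfrak m$. The next lemma holds for any number of unit vectors in $\R^d$.

\begin{lemma}\label{LPAR}
Suppose that $H:=(J-G)/2$ has entries in $\mathcal O$, and that $\bar H$ has entries in a subfield $\F$ of $\mathcal O/\mathfrak m$. Let $\omega$ be a nondegenerate alternating form on $\F^{2\nu}$. Then there are $h_i\in\F$ and $f_i\in\F^{2\nu}$ such that $\bar H_{ij}=h_i+h_j+\omega(f_i,f_j)$ for all $i,j$.
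\end{lemma}
\begin{proof}
The matrix with entries $(G_{i1}G_{j1}-G_{ij})/2=H_{ij}-H_{i1}-H_{j1}+2H_{i1}H_{j1}$ has rank at most $d-1$, being a multiple of the Gram matrix of the projections onto $x_1^\perp$. With $h_i:=\bar H_{i1}$, its reduction is $[\bar H_{ij}+h_i+h_j]$. This matrix is alternating, so its rank is even and hence at most $2\nu$. Every such matrix is a Gram matrix with respect to $\omega$.
\end{proof}

For $\F=\F_2$, the symmetric matrix $K_\nu:=[(-1)^{\omega(f,f')}]_{f,f'\in\F_2^{2\nu}}$ satisfies $K_\nu^2=4^\nu I$ and $\tr K_\nu=4^\nu$. So its eigenvalues are $\pm2^\nu$, and $(4^\nu+2^\nu)/2$ of them are positive.

\begin{corollary}\label{CPAR}
Let $E$ be a $\{\pm1\}$-matrix with $G\equiv E\pmod{2\mathfrak m}$. Then $E$ has at most $(4^\nu+2^\nu)/2$ positive eigenvalues, and after switching it has at most $4^\nu$ distinct rows.
\end{corollary}
\begin{proof}
Here $\bar H$ has entries in $\F_2$, and $E_{ij}=(-1)^{\bar H_{ij}}$. Multiplying each $x_i$ by $(-1)^{h_i}$ turns $E$ into $[(-1)^{\omega(f_i,f_j)}]$, which equals $P^TK_\nu P$ for a $\{0,1\}$-matrix $P$.
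\end{proof}

\section{Determination of the angles}\label{sec4}
\subsection{Rational inner products}
\begin{proposition}\label{PRAT}
If $\alpha,\beta\in\Q$, then $(\alpha,\beta)=(1/5,3/5)$, or else $d=4$ and $(\alpha,\beta)=(0,1/2)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{LEIG} and~\ref{LFOUR} we may assume that $z\in\{2,3\}$. Write $\alpha=r/m$ and $\beta=s/m$ with $\gcd(m,r,s)=1$. The equation $m^2+(z-1)r^2=zs^2$, read modulo $4$, shows that $m,r,s$ are odd. Let $\mathcal O=\Z_{(2)}$ be the ring of fractions with odd denominator, and choose $\delta=\pm\alpha$ and $\gamma=\pm\beta$ with $\delta\equiv\gamma\equiv1\pmod4$. Then $G\equiv E:=I+S+T\pmod 4$. By Corollary~\ref{CPAR} we may assume that $E$ has at most $4^\nu$ distinct rows.

The matrix $G-\delta E=(1-\delta)I+(\gamma-\delta)T$ has rank at most $4^\nu+d<n$. So the rational number $\ell:=(1-\delta)/(\delta-\gamma)$ is an eigenvalue of $T$, and therefore an integer. Moreover,
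\[z/\ell=-(1+\delta)/(\gamma+\delta)\]
is a unit of $\mathcal O$, since $1+\delta\equiv\gamma+\delta\equiv2\pmod4$. If $\gamma>0$, these formulas give $1<-\ell<z$, so $z/\ell=-3/2$, which is not a unit. Hence $\gamma<0$ and $\ell>0$. Solving for $\delta$ and $\gamma$, we get
\begin{equation}\label{PARAM}
\delta=\frac{z-\ell^2}{\ell^2+2z\ell+z},\qquad\gamma=-\frac{\ell^2+2\ell+z}{\ell^2+2z\ell+z}.
\end{equation}

We claim that $\delta\geq-1/3$. We may assume that $\delta<0$, so that $G$ and $E$ have opposite signs off the diagonal. As $n-2>4^\nu$, there are disjoint pairs $\{x,y\}$ and $\{x',y'\}$, each indexing two equal rows of $E$. Then $\ip xy\leq-\alpha$ and $\ip{x'}{y'}\leq-\alpha$, while the four inner products between the pairs have a common sign. Thus $4\alpha\leq|\ip{x+y}{x'+y'}|\leq2-2\alpha$, which proves the claim.

By \eqref{PARAM} the claim says that $\ell^2\leq z\ell+2z$, so $\ell\leq4$. Since $z/\ell$ is a unit, $(z,\ell)$ is $(3,1)$, $(3,3)$ or $(2,2)$. The first two give $(\alpha,\beta)=(1/5,3/5)$.

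The third gives $(1/7,5/7)$. Then \eqref{WELCH} yields $k>3,6,9,15$ for $d=4,5,6,7$, respectively. So we can choose an even number $N\geq d$ of neighbors of some vertex $x$, switched to have inner product $5/7$ with $x$. By \eqref{SIGN} their mutual inner products are $5/7$ or $1/7$. The Gram matrix of their projections onto $x^\perp$, multiplied by $49/2$, therefore has diagonal entries $12$ and other entries $5$ or $-9$. Modulo $2$ this is $J-I$, which is invertible since $N$ is even. This contradicts $\dim x^\perp<N$.
\end{proof}

\subsection{Irrational inner products}
\begin{lemma}\label{LLIN}
If $\alpha,\beta$ are not both rational, then we can arrange that $\delta=1-2\gamma$ or $\delta=1/3$, and that $\rank(3I+S+T)\leq2d$. When $\delta=1/3$, this holds for both signs of $(\gamma,T)$.
\end{lemma}
\begin{proof}
Since $\Gamma$ has the eigenvalue $-z<-1$, it is neither edgeless nor complete, so $I,S,T$ are linearly independent. Let $V$ be the complex span of the matrices $I+\sigma(\delta)S+\sigma(\gamma)T$, where $\sigma$ runs over the field automorphisms of $\mathbb C$. These conjugates of $G$ have rank at most $d$. They are not all equal, so $\dim V\in\{2,3\}$.

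Suppose that $\dim V=3$. Then $I=P_1+P_2+P_3$, where each $P_i$ is a multiple of a conjugate, and so $n\leq3d$. This forces $d=4$ and $\rank P_i=4$, and then the $P_i$ are the projections of a direct sum decomposition of $\mathbb C^{12}$. Writing $S+T=\sum\theta_iP_i$, we see that this Seidel matrix has the eigenvalues $\theta_1,\theta_2,\theta_3$, each four times. Hence $\sum\theta_i=0$ and $\sum\theta_i^2=33$. But then the algebraic integer $\sum_{i<j}\theta_i\theta_j$ equals $-33/2$, which is absurd.

So $\dim V=2$, and all members of $V$ have rank at most $2d<n$. In particular $I\notin V$, so there are unique $p,q\in\mathbb C$ with $pI+S\in V$ and $qI+T\in V$, and $G\in V$ gives $p\delta+q\gamma=1$. By uniqueness $p$ and $q$ are fixed by every $\sigma$, so they are rational. Being eigenvalues of $-S$ and $-T$, they are integers, and we choose signs so that $p,q\geq0$.

The matrix $(p+q)I+S+T$ lies in $V$, so $(p+q)^2\leq2d(n-1)/(n-2d)<25$ by \eqref{SEIDEL}. As $n$ is even, $J-I$ is invertible modulo $2$, so $p+q$ is odd. Also $p+q\neq1$, since $\gamma,\delta\neq1$. Hence $p+q=3$, and up to a swap $(p,q)$ is $(1,2)$ or $(3,0)$.
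\end{proof}

\begin{proposition}\label{PIRR}
If $\alpha,\beta$ are not both rational, then $(\alpha,\beta)=(1/3,\sqrt5/3)$, or else $d\leq6$ and $(\alpha,\beta)$ is a golden pair.
\end{proposition}
\begin{proof}
In the two cases of Lemma~\ref{LLIN} we have, respectively,
\begin{equation}\label{ZETA}
3\gamma-1=4/(3\zeta-4)\qquad\text{and}\qquad(3\gamma-1)(3\gamma+1)=8/\zeta.
\end{equation}
In particular $\gamma$ is an irrational algebraic number.

First we show that $\eta:=\zeta/2$ is an algebraic integer. If not, there is a discrete valuation $v$ of $\Q(\gamma)$ with $0\leq v(\zeta)<v(2)$. Let $\mathcal O$ be its valuation ring. By \eqref{ZETA} we have $v(3\gamma-1)>v(2)$, after negating $(\gamma,T)$ in the second case if necessary. Hence $3\gamma\equiv3\delta\equiv1\pmod{2\mathfrak m}$. Since $4\in2\mathfrak m$, this means that $G\equiv E:=I-S-T\pmod{2\mathfrak m}$. By Lemma~\ref{LLIN}, $E$ has the eigenvalue $4$ with multiplicity at least $n-2d>(4^\nu+2^\nu)/2$. This contradicts Corollary~\ref{CPAR}.

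By Lemma~\ref{LFOUR} all conjugates of $\eta$ lie in $[-3/2,2]$. Kronecker's theorem \cite{KRO} states that an algebraic integer whose conjugates all lie in $[-2,2]$ is conjugate to $2\cos(2\pi/N)$ for some $N$. Suppose that $\eta$ is irrational. Its least conjugate is $-2\cos(\pi/N)$, $-2\cos(2\pi/N)$ or $-2\cos(4\pi/N)$, according as $N$ is odd, $N\equiv0$, or $N\equiv2\pmod4$. Since $2\cos(2\pi/9)>3/2$, we get $N\in\{8,10,14\}$. By Lemma~\ref{LEIG}, each conjugate of $4\eta-1$ is an eigenvalue of the Seidel matrix $W-I$ with multiplicity at least $\mu$. In particular $2\mu\leq n$, so $d\leq6$.

If $N=14$, then $\eta$ has minimal polynomial $t^3-t^2-2t+1$. So $3\mu\leq n$ and $d=4$. The squares of the conjugates of $4\eta-1$ sum to $75$, whereas $\tr(W-I)^2=132<2\cdot75$. If $N=8$, then $\eta=\pm\sqrt2$, and Lemma~\ref{LEIG} forces $d=4$ because $(1+4\sqrt2)^2>44$. The double eigenvalues $-1\pm4\sqrt2$ then exhaust $\tr(W-I)^2=132$, but their sum is not $\tr(W-I)=0$. Thus $N=10$.

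We conclude that either $\eta\in\{-1,1,2\}$, or $d\leq6$ and $\eta\in\{\varphi,1-\varphi\}$. If $\delta=1-2\gamma$, then $\gamma=\eta/(3\eta-2)$ by \eqref{ZETA}. So $\eta$ is irrational, and we have a golden pair.

If $\delta=1/3$, then $9\gamma^2=1+4/\eta$, which excludes both negative values of $\eta$. So $|\gamma|=\beta$ and $z=2\eta$. Lemma~\ref{LFOUR} excludes $\eta=2$, and $\eta=1$ gives $\beta=\sqrt5/3$. Finally, let $\eta=\varphi$. Then $9\gamma^2=2\sqrt5-1$ has a negative conjugate, so $\gamma$ has degree $4$. Let $\rho:=\rank(3I+S)$, and take a $\rho\times\rho$ minor of $3I+S+tT$ that is nonzero at $t=0$. It is a polynomial of degree at most $\rho$, and it vanishes to order at least $\rho-d$ at each conjugate of $3\gamma$. Thus $\rho\leq\lfloor4d/3\rfloor$. Now \eqref{TRACE} for $3I+S$ reads $9n\leq\rho(n+8-k)$. This gives $k<0$ for $d\in\{4,5\}$, and $k\leq3$ for $d=6$. The latter contradicts $40k=\tr B^2\geq19z^2>190$.
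\end{proof}

The unwanted cases of Proposition~\ref{PIRR} are excluded by looking at small subgraphs of $\Gamma$.

\begin{lemma}\label{LDOD}
We have $(\alpha,\beta)\neq(1/3,\sqrt5/3)$.
\end{lemma}
\begin{proof}
Suppose otherwise, and take $\gamma=\beta$, so that $\zeta=2$. Rescale the vectors to norm $3$, so that the inner products are $\pm1$ and $\pm\sqrt5$. We switch every path under consideration to have positive edges. By \eqref{SIGN} the ends of a path with two edges then have positive inner product. Let $y_1y_2y_3y_4$ be a path in which $y_1y_3$ and $y_2y_4$ are nonedges, and let $e:=\ip{y_1}{y_4}$. The vectors
\[a:=y_1-y_4-\varphi(y_2-y_3),\qquad b:=y_1+y_4-\varphi^{-1}(y_2+y_3)\]
have norms $2-2e$ and $2+2e$. So $e=\pm1$, and $\Gamma$ has no induced $4$-cycle.

Suppose first that $e=1$, and hence $a=0$, for every such path. If $y_1y_2y_3y_4$ and $y_2y_3y_4y_5$ are both induced paths, then $\ip a{y_5}=0$ gives $\ip{y_1}{y_5}=\sqrt5$. So induced paths have at most four vertices, and the induced cycles are positive triangles and positive pentagons. Thus all cycles are positive, and we may switch all edges to be positive. Considering shortest paths, we see that all inner products within a component of $\Gamma$ are now positive. By Lemma~\ref{LEIG} there is a vector $c\neq0$ supported on one component with $Bc=-2c$. The matrix $M:=\sum c_ix_ix_i^T$ has $\tr M=3\sum c_i$ and $\tr M^2=c^T(J+8I+4B)c=(\sum c_i)^2$. Since $d<9$, \eqref{TRACE} gives $\sum c_i=0$. But then $\sum c_ix_i$ has norm $c^T(J+2I+(\sqrt5-1)B)c=(4-2\sqrt5)c^Tc<0$.

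Hence some path has $e=-1$ and $b=0$. Let $w\in\X$ lie outside this path, and put $g_i:=\ip w{y_i}$. Then $g_1+g_4=(g_2+g_3)/\varphi$, and by \eqref{SIGN} the numbers $g_2,g_3$ have the same sign unless both are $\pm1$. Up to negating $w$ and reversing the path, this leaves only
\[[g_1,g_2,g_3,g_4]=[1,\sqrt5,1,1],\quad[\sqrt5,1,1,-1],\quad[g_1,1,-1,-g_1].\]
The vectors $y_2+y_3$, $y_2-y_3$, $a$ are orthogonal, with norms $4\varphi^2$, $4\varphi^{-2}$, $4$. So the projection of $w$ onto their span has norm $3$, $3$, and $\varphi^2+(g_1-\varphi)^2$ in the three cases. The last value is $3$ for $g_1\in\{1,\sqrt5\}$, and exceeds $3$ for $g_1<0$. Therefore $w$ lies in this span and is determined by the $g_i$. Each case accounts for at most two lines, and we reach the contradiction $n\leq4+6$.
\end{proof}

\begin{lemma}\label{LGOLD}
If $d\in\{5,6\}$, then $(\alpha,\beta)$ is not a golden pair.
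\end{lemma}
\begin{proof}
First let $\eta=1-\varphi$ in \eqref{GOLD}, so that $\alpha^2=0.02571\ldots$ and $\beta^2=0.46142\ldots$. By \eqref{WELCH}, $k>7$ for $d=5$ and $k>10$ for $d=6$. Up to positive factors, the Gegenbauer polynomials of degree $6$ for $\R^5$ and $\R^6$ are
\[Q_5(t)=429t^6-495t^4+135t^2-5,\qquad Q_6(t)=112t^6-120t^4+30t^2-1.\]
Every finite set of unit vectors in $\R^d$ satisfies $\sum_{i,j}Q_d(\ip{x_i}{x_j})\geq0$, see \cite{DGS}. Here this reads $Q_d(1)+(n-1-k)Q_d(\alpha)+kQ_d(\beta)\geq0$. However, $Q_5(\alpha)<-1.8$, $Q_5(\beta)<-5.9$, $Q_6(\alpha)<-0.3$ and $Q_6(\beta)<-1.6$. So the left hand side is less than $64-16\cdot1.8-7\cdot5.9<0$ for $d=5$, and less than $21-29\cdot0.3-10\cdot1.6<0$ for $d=6$.

Now let $\eta=\varphi$, so that $\alpha^2=0.01791\ldots$ and $\beta^2=0.32139\ldots$. By \eqref{WELCH}, some vertex $x$ has a set $\mathcal Y$ of $N$ neighbors, where $N=12$ for $d=5$ and $N=17$ for $d=6$. Let $\lambda$ be the average degree of the subgraph induced on $\mathcal Y$, and let $M:=\sum_{y\in\mathcal Y}yy^T$. In an orthonormal basis starting with $x$, the first diagonal entry of $M$ is $N\beta^2$, and the others sum to $N(1-\beta^2)$. Hence
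\[1+(N-1)\alpha^2+\lambda(\beta^2-\alpha^2)=\frac{\tr M^2}{N}\geq N\Big(\beta^4+\frac{(1-\beta^2)^2}{d-1}\Big).\]
This gives $\lambda>4.6$ for $d=5$ and $\lambda>6.6$ for $d=6$. So some edge $xy$ has $2d-5$ common neighbors. Since triangles are positive, we may assume that $\ip xy=\beta$ and that these neighbors have inner product $\beta$ with both $x$ and $y$. Their mutual inner products then lie in $\{\beta,\alpha,-\alpha\}$. Project them onto $\{x,y\}^\perp$, which subtracts $2\beta^2/(1+\beta)$ from all inner products, and rescale so that inner products are multiplied by $\sqrt5(3\varphi-2)$. We obtain a set $\mathcal Z\subset\R^{d-2}$ of $2d-5$ vectors of norm $6-\sqrt5$, with inner products in $\{1,\sqrt5-4,1-2\sqrt5\}$.

If the value $1-2\sqrt5$ does not occur, then the Gram matrix of $\mathcal Z$ is $\frac{5-\sqrt5}{2}(3I+\Sigma+\tau J)$, where $\Sigma$ is a Seidel matrix and $\tau=(\sqrt5-5)/10$. Every minor of $3I+\Sigma+tJ$ is an integer polynomial of degree at most $1$ in $t$, so it vanishes identically if it vanishes at $\tau$. Hence $\rank(3I+\Sigma)\leq d-2$, and \eqref{SEIDEL} gives the contradiction $9\leq2(d-2)$.

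So $\ip u{u'}=1-2\sqrt5$ for some $u,u'\in\mathcal Z$. Every other $w\in\mathcal Z$ satisfies $\ip w{u+u'}^2\leq(6-\sqrt5)(14-6\sqrt5)<4$, which forces $\{\ip wu,\ip w{u'}\}=\{1,\sqrt5-4\}$. Thus $d-3$ of these $2d-7$ vectors have the same projection onto the span of $u$ and $u'$, and its norm is $6-2\sqrt5$. Their components in the orthogonal complement $\R^{d-4}$ have norm $\sqrt5$. Of the conceivable inner products $2\sqrt5-5$, $3\sqrt5-10$, $-5$ between these components, only the first is at most $\sqrt5$ in absolute value. So their Gram matrix, of order $d-3\leq3$, is strictly diagonally dominant. This gives $d-3$ independent vectors in $\R^{d-4}$, a contradiction.
\end{proof}

\section{Classification of maximum biangular lines}\label{sec5}
It remains to identify the systems with the surviving angles. We now drop the assumption that $|\X|=n$.

\begin{proposition}\label{PLIFT}
Let $\X\subset\R^d$ be a set of more than $2^{d-1}$ unit vectors with $A(\X)\subseteq\{\pm1/5,\pm3/5\}$. Then, up to switching and isometry, $\X$ is the lift to height $1/\sqrt5$ of a set of roots of an integral lattice of rank at most $d-1$.
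\end{proposition}
\begin{proof}
Rescale the vectors to norm $5$. All inner products are now odd integers, so $\X$ generates an integral lattice $L$ of rank at most $d$. For $u=\sum c_ix_i$ with $c_i\in\Z$, and for $w\in\X$, we have
\[\ip uu\equiv\Big(\sum c_i\Big)^2\pmod4,\qquad\ip uw\equiv\sum c_i\pmod2.\]
The norm modulo $2$ is a nonzero linear form on $L/2L$, so $\X$ meets at most $2^{d-1}$ cosets of $2L$. Hence $x\equiv y\pmod{2L}$ for some distinct $x,y\in\X$. The nonzero vectors $(x\pm y)/2\in L$ have norms that sum to $5$ and are $0$ or $1$ modulo $4$. So one of them, say $u$, has norm $1$. For each $w\in\X$ the integer $\ip uw$ is odd and at most $\sqrt5$ in absolute value, so after switching it equals $1$. The vectors $(w-u)/\sqrt2\in u^\perp$ then have norm $2$ and integer inner products.
\end{proof}

\begin{proposition}\label{PICO}
Let $\X\subset\R^4$ span at least $12$ biangular lines, where $(\alpha,\beta)$ is a golden pair. Then, up to switching and isometry, $\X$ is a lifted icosahedron of Example~\ref{EX4}.
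\end{proposition}
\begin{proof}
Take $\gamma,\delta,\eta$ as in \eqref{GOLD}, so that $\zeta=2\eta$. The ring $\mathcal O=\Z_{(2)}[\varphi]$ is local with residue field $\F_4$. The inner products $-\delta,\delta,\gamma,-\gamma$ give the entries $0,1,\bar\eta,\bar\eta+1$ of $\bar H$, respectively. Thus $W_{ij}=(-1)^{\Tr\bar H_{ij}}$, where $\Tr\colon\F_4\to\F_2$ is the trace. Apply Lemma~\ref{LPAR}, and note that $\Tr\omega$ is a nondegenerate alternating form on $\F_4^2\cong\F_2^4$. If the $f_i$ were distinct, then $W$ would be similar to a principal submatrix of $K_2$, so its eigenvalues would be at most $4$. But $4\varphi$ is an eigenvalue by Lemma~\ref{LEIG}. Hence two of the $f_i$ coincide, and the corresponding $x,y\in\X$ satisfy
\[\bar H_{xw}+\bar H_{yw}=\bar H_{xy}\qquad\text{for all }w\in\X\setminus\{x,y\}.\]
Negating $y$ adds $1$ to both sides, so we may assume that $\ip xy\in\{-\delta,-\gamma\}$.

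If $\ip xy=-\delta$, then every other $w$ is orthogonal to $x-y$. So ten of our vectors lie in $\R^3$, and Lemma~\ref{LEIG} gives $(4\varphi-1)^2\leq27/2$, which is false.

Thus $\ip xy=-\gamma$, and we can switch every other $w$ so that $\{\ip wx,\ip wy\}=\{\gamma,\delta\}$. Now every member of $\X$ has inner product $1-\gamma$ with $x+y$. So $\X$ is the lift to height $\sqrt{(1-\gamma)/2}$ of a set of unit vectors in $\R^3$. The inner products $\gamma,\delta$ come from $\pm1/\sqrt5$, while $-\gamma$ comes from $-1$, and $-\delta$ comes from $-1\pm2/\sqrt5$. All these values are at most $1/\sqrt5$. Regard the preimages of $x$ and $y$ as the poles of the sphere. The other points lie on the two circles at heights $\pm1/\sqrt5$. The bound $1/\sqrt5$ says that longitudes differ by at least $72^\circ$ on the same circle, and by at least $36^\circ$ between the circles. Since there are at least ten such points, they form two regular pentagons offset by $36^\circ$, and we have the icosahedron.
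\end{proof}

We can now prove the main result. Its assertions for $d\neq7$ are due to \cite{GS}.

\begin{theorem}\label{MAIN}
For every $d\geq3$ the maximum number of biangular lines in $\R^d$ is at least $2(d-1)(d-2)$. For $d=4,5,6,7$ it equals $12$, $24$, $40$, $72$, respectively, and the maximum systems are exactly those in Table~\ref{TMAIN}.
\end{theorem}
\begin{proof}
The lower bounds and the listed systems are given by Proposition~\ref{PLOW} and Example~\ref{EX4}. The four systems in $\R^4$ have different angles, so they are pairwise nonisometric.

Conversely, let $d\in\{4,5,6,7\}$, and let $\X\subset\R^d$ span at least $n$ biangular lines, with $n$ as in Table~\ref{TPAR}. Apply Propositions~\ref{PRAT} and~\ref{PIRR} and Lemmas~\ref{LDOD} and~\ref{LGOLD} to any $n$ of the vectors. They leave three cases. If $(\alpha,\beta)=(1/5,3/5)$, then, as $n>2^{d-1}$, Proposition~\ref{PLIFT} and Theorem~\ref{ROOTS} show that $|\X|=n$ and that $\X$ is the lift of all roots of $D_3$, $D_4$, $D_5$ or $E_6$. If $d=4$ and $(\alpha,\beta)=(0,1/2)$, then the vectors $\pm\sqrt2x$, $x\in\X$, are at least $24$ roots of an integral lattice in $\R^4$, so they are the roots of $D_4$ by Theorem~\ref{ROOTS}. If $d=4$ and $(\alpha,\beta)$ is a golden pair, then Proposition~\ref{PICO} applies.
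\end{proof}

\section{Open problems}\label{sec6}
Lifting the roots of $E_7$ and $E_8$ gives $126$ lines in $\R^8$ and $240$ lines in $\R^9$. Both numbers fall short of the threshold in Proposition~\ref{PLIFT}, and in these dimensions Lemma~\ref{LEIG} no longer excludes $z=4$.

\begin{problem}[See \cite{GS}]
Decide whether these two systems are maximum among all biangular line systems in their dimensions.
\end{problem}

\begin{problem}[Cf.~\cite{TRI}]
Classify without a computer the largest systems with $(\alpha,\beta)=(1/5,3/5)$ for $d\in\{8,9,10\}$.
\end{problem}

\end{document}
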